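\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\oo}{\mathscr O}
\newcommand{\GG}{\mathbf G}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Vanishing theorems for Hodge modules without ampleness}
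\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all line bundles on a projective surface whose positive powers satisfy Kodaira--Saito vanishing for every mixed Hodge module. Positivity on curves suffices, with exactly two families of exceptions. These come from equivariant maps to the Riemann sphere and to the disc, and neither occurs on a smooth surface with finite fundamental group. We deduce the same classification for big line bundles on threefolds, and a vanishing theorem in arbitrary dimension. We also show that for strictly nef line bundles on surfaces, only the first family obstructs Kawamata--Viehweg vanishing for the lowest piece of the Hodge filtration.
\end{abstract}

\maketitle

\section{Introduction}

The vanishing theorems of Kodaira, Nakano and Koll\'ar are all instances of one result of Saito \cite{Sai90} (see also \cite{Pop}).

\begin{theorem}[\textbf{Kodaira--Saito vanishing}]\label{KS}
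If $L$ is an ample line bundle on a complex projective variety $X$, then for every mixed Hodge module $M$ on $X$ and every $k$,
\[H^i(X,\Gr^F_k\DR(M)\otimes L)=0,\qquad i>0.\]
\end{theorem}

How much positivity does this statement need? Wu \cite{Wu} and Suh \cite{Suh} showed that nef and big is enough for the lowest Hodge piece $S(M)$ of a pure Hodge module with strict support $X$. Suh also treated the other graded pieces, with logarithmic poles along the locus where ampleness fails. These results rest on bigness: they use the sections of high powers of $L$. In this paper we show that the whole of Theorem \ref{KS} can hold when no positive power of $L$ has a section, and on surfaces we find exactly when it holds.

Say that $L$ \emph{satisfies Saito vanishing} if the conclusion of Theorem \ref{KS} holds for all positive powers of $L$ and all mixed Hodge modules with real coefficients. This forces $L$ to be \emph{strictly nef}, that is, of positive degree on every curve. On a surface, a strictly nef $L$ is either ample or has $L^2=0$. There are two classical examples of the second kind where vanishing fails.
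\begin{itemize}
\item In Mumford's example \cite[I.10]{Har}, $X$ is the projectivization of a general flat $\mathrm{SU}(2)$-bundle on a curve of genus at least two. The relative tangent bundle $L$ has $H^1(X,L^{-1})\ne0$.
\item If $X$ is an irreducible compact quotient of the bidisc with $\Omega^1_X=L\oplus L'$, then $H^0(X,\Omega^1_X\otimes L^{-1})\neq0$.
\end{itemize}
Both come from a variation of Hodge structure of rank two, as follows.

\begin{definition}\label{unif}
Let $L$ be a strictly nef line bundle with $L^2=0$ on a projective surface $X$. We call $L$ \emph{uniformizing} if there exist
\begin{itemize}
\item a generically finite morphism $\pi:Y\to X$ from a smooth projective surface, and a simple normal crossings divisor $D\subset Y$;
\item a polarized complex variation of Hodge structure $V$ of rank two on $Y\setminus D$, with unipotent local monodromy and monodromy group Zariski dense in $\SL_2$;
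\item a saturated line subsheaf $\ell$ of a graded piece of the Deligne extension of $V$, killed by the Higgs field, with $\ell^{-1}\equiv c\,\pi^*L$ for some $c\in\QQ_{>0}$.
\end{itemize}
We call $L$ \emph{spherical} if $V$ can be taken unitary, and \emph{hyperbolic} if $V$ can be taken with Hodge numbers $(1,1)$.
\end{definition}

In the spherical case $\ell$ is the pull-back of $\oo(-1)$ under an equivariant map to $\PP^1$. In the hyperbolic case it is the pull-back of a Hodge bundle under the period map to the disc. Our main result is that there are no other obstructions.

\begin{theorem}\label{main}
A line bundle on a projective surface satisfies Saito vanishing if and only if it is strictly nef and not uniformizing.
\end{theorem}

We prove that a smooth surface carrying a uniformizing line bundle has a Zariski dense representation $\pi_1(X)\to\PGL_2(\CC)$. This gives the following.

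\begin{corol}\label{sc}
Let $X$ be a smooth projective variety of dimension $n\ge2$ with finite fundamental group, and $L$ a strictly nef line bundle. Then for every mixed Hodge module $M$ and every $k$,
\[H^i(X,\Gr^F_k\DR(M)\otimes L)=0,\qquad i\ge n-1.\]
For $n=2$, Saito vanishing is thus equivalent to strict nefness.
\end{corol}

For instance, let $X$ be the blow-up of $\PP^2$ at sixteen very general points. The class $L=4H-\sum E_i$ is strictly nef by Nagata's theorem \cite{Nag}. It satisfies Saito vanishing, although it is not numerically equivalent to an effective $\QQ$-divisor.

Theorem \ref{main} is a case of a statement in arbitrary dimension. Call a subvariety $Z$ of positive dimension \emph{null} if $L^{\dim Z}\cdot Z=0$.

\begin{theorem}\label{general}
Let $L$ be a strictly nef line bundle on a projective variety $X$, all of whose null subvarieties have dimension at most $d$, where $d\ge2$. If $L$ is not uniformizing on any surface in $X$, then for all $M$ and $k$,
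\[H^i(X,\Gr^F_k\DR(M)\otimes L)=0,\qquad i>d-2.\]
Conversely, a line bundle satisfying Saito vanishing is strictly nef, and is not uniformizing on any surface.
\end{theorem}

With $d=2$ this classifies the big line bundles on threefolds that satisfy Saito vanishing. For the sheaves $S(M)$ the hyperbolic exception disappears, and we get an extension of the theorem of Wu and Suh to line bundles which are not big.

\begin{theorem}\label{lowest}
Let $L$ be a strictly nef line bundle on a projective surface $X$. Then
\[H^i(X,S(M)\otimes L^m)=0,\qquad i,m>0,\]
for every pure Hodge module $M$ with strict support $X$, if and only if $L$ is not spherical.
\end{theorem}

The classification is complete only for $d=2$. I do not know which obstructions occur on null subvarieties of higher dimension.

The proof begins like Mumford's derivation of Kodaira vanishing from Bogomolov's inequality (see \cite{Reid}): a non-zero cohomology class gives an extension of Higgs bundles. When $L^2=0$ we are in the equality case, and the work of Simpson and Mochizuki produces a variation of Hodge structure of unknown rank. The main task is to reduce this rank to two. We do it by a theorem of the fixed part along a real analytic foliation, in the spirit of Garnett \cite{Gar}, followed by a jet argument of the kind used in Ax--Schanuel theorems \cite{BCFN}. The closest earlier results known to me are those of Touzet \cite{Tou} and Pereira--Rousseau--Touzet \cite{PRT}. They show that pseudo-effective line subsheaves of $\Omega^1_X$ of numerical dimension one define transversely hyperbolic foliations. This concerns the group $H^0(X,\Omega^1_X\otimes L^{-1})$.

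Sections 2 and 3 collect the facts we need about Hodge modules and Higgs bundles. Section 4 constructs the variation of Hodge structure, Section 5 studies its foliation, and Section 6 reduces the rank to two. The theorems above are proved in Section 7.

\section{Hodge modules and the de Rham complex}

Varieties are complex, reduced and irreducible. Hodge modules are algebraic, graded polarizable, and have real coefficients and quasi-unipotent local monodromy. Our vanishing statements therefore apply to rational Hodge modules as well.

The functor $\Gr^F_k\DR$ takes short exact sequences of mixed Hodge modules to distinguished triangles. It commutes with proper direct images, and the Grothendieck dual of $\Gr^F_k\DR(M)$ is $\Gr^F_{-k}\DR(\mathbb DM)$ \cite{Sai88,Sai90}. For a line bundle $N$ on a projective variety $X$, put
\[\HH^i(M,N)=\bigoplus_kH^i(X,\Gr^F_k\DR(M)\otimes N).\]
By duality,
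\begin{equation}\label{dual}
\HH^i(M,L)^*\simeq\HH^{-i}(\mathbb DM,L^{-1}).
\end{equation}
We will always work with the right-hand side.

Let $M$ be pure with strict support $Z$, and let $j:U\hookrightarrow Z$ be a non-empty affine open subset. Then there is an exact sequence
\begin{equation}\label{loc}
0\longrightarrow M\longrightarrow j_*j^*M\longrightarrow M'\longrightarrow0
\end{equation}
of mixed Hodge modules, with $M'$ supported on $Z\setminus U$.

\section{Higgs bundles and the Deligne extension}

\subsection{Variations of Hodge structure}
A polarized complex variation of Hodge structure is a flat bundle $(W,\nabla)$ with a real analytic decomposition $W=\bigoplus W^p$, orthogonal for the Hodge metric $h$, such that $q=\sum(-1)^ph|_{W^p}$ is flat and
\[\nabla=\nabla^h+\theta+\theta^*.\]
Here $\nabla^h$ is the Chern connection of the Hodge bundles $W^p$, the Higgs field $\theta$ is a holomorphic $1$-form lowering $p$ by one, and $\theta^*$ is its adjoint. The Hodge filtration is $F^p=\bigoplus_{a\ge p}W^a$. On a quasi-projective manifold, $W$ is a direct sum of variations with irreducible monodromy. It is also a summand of the complexification of a real variation.

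Let $Y$ be smooth and projective of dimension $e$, let $D$ be a simple normal crossings divisor, and let $W$ be defined on $U=Y\setminus D$ with unipotent local monodromy. By \cite{Sch}, the Hodge filtration extends to the Deligne extension. The associated graded is a graded logarithmic Higgs bundle $(E=\bigoplus E^p,\theta)$, which we call the \emph{Higgs bundle of $W$}. It commutes with pull-backs and tensor operations, and its rational Chern classes vanish. If $z$ is a local equation of $D$, then local sections of $E$ have norm $O(|z|^{-\varepsilon})$ for every $\varepsilon>0$. The norm of $\theta$ is bounded for a metric of Poincar\'e type on $U$.

Set
\[C_D(E)=[E\xrightarrow{\theta}E\otimes\Omega^1_Y(\log D)\xrightarrow{\theta}\cdots\xrightarrow{\theta}E\otimes\Omega^e_Y(\log D)],\]
in degrees $0,\dots,e$. Suppose that $W$ is real, $U$ is affine, and $\pi:Y\to X$ is quasi-finite on $U$. Then $M=(\pi|_U)_*W[e]$ is a mixed Hodge module on $X$, and \cite[3.11]{Sai90} gives
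\begin{equation}\label{log}
\HH^i(M,N)\simeq H^{i+e}(Y,C_D(E)\otimes\pi^*N),
\end{equation}
compatibly with the gradings.

\subsection{Stability}
We use the following results of Mochizuki \cite[Theorems 1.4 and 6.5]{Moc}, which extend those of Simpson \cite{Sim88,Sim90}. A graded Higgs bundle is stable as soon as it is stable with respect to graded subsheaves, since every $\theta$-invariant subsheaf degenerates to a graded one.

\begin{theorem}\label{KH}
Fix an ample class on $Y$.
\begin{enumerate}
\item Every $\theta$-invariant subsheaf of the Higgs bundle of $W$ has degree at most $0$.
\item If $Y$ is a surface, a stable torsion-free logarithmic Higgs sheaf $G$ satisfies $\mathrm{ch}_2(G)\le c_1(G)^2/(2\rk G)$.
\item A stable graded parabolic Higgs bundle on $(Y,D)$ whose parabolic $c_1$ and $\mathrm{ch}_2$ vanish numerically comes from a polarized complex variation of Hodge structure on $U$, with Hodge metric adapted to the parabolic structure.
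\end{enumerate}
\end{theorem}

When the Hodge metric is adapted to a vector bundle with trivial parabolic structure, the local monodromy is unipotent and that bundle is the Higgs bundle of the variation \cite{Sim90}.

\subsection{The big case}
The next statement is due to Suh \cite{Suh}. We recall its proof, which follows \cite{EV}; compare \cite[\S6]{Wu}.

\begin{prop}\label{big}
Suppose that $L$ is nef on $Y$, and that $L-B$ is ample for an effective $\QQ$-divisor $B$ supported on $D$. Then $H^i(Y,C_D(E)\otimes L^{-1})=0$ for $i<e$.
\end{prop}

\begin{proof}
Since $L-\varepsilon B$ is ample for small $\varepsilon>0$, we can write $L^N=\oo_Y(H+B')$. Here $H$ is a general very ample divisor, and $B'\geq0$ is supported on $D$ with coefficients less than $N$. The cyclic cover gives a rank one local system with finite monodromy on the affine variety $Y\setminus(D\cup H)$, whose Deligne extension is $L^{-1}$. Tensor it with $W$. Degeneration of the Hodge--de Rham spectral sequence and Artin vanishing give $H^i(C_{D+H}(E)\otimes L^{-1})=0$ for $i<e$. Conclude by induction on $e$, using the residue sequence
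\[0\longrightarrow C_D(E)\longrightarrow C_{D+H}(E)\longrightarrow C_{D\cap H}(E|_H)[-1]\longrightarrow0.\qedhere\]
\end{proof}

\section{Non-vanishing in the normal crossings case}

In Sections 4--6, $X$ is a projective surface and $L$ is strictly nef with $L^2=0$. A \emph{model} is a pair $(Y,D)$ as above with a generically finite morphism $\pi:Y\to X$, where $Y$ is a surface. We write $L$ for $\pi^*L$, and $U=Y\setminus D$. Curves of $L$-degree zero on $Y$ are contracted by $\pi$. Hence, by the Hodge index theorem, for an effective $\RR$-divisor $N\ne0$ on $Y$,
\begin{equation}\label{neg}
L\cdot N=0\quad\Longrightarrow\quad N^2<0.
\end{equation}

\begin{definition}
A \emph{Hodge line} for $L$ consists of a model, a polarized complex variation of Hodge structure $W$ on $U$ with unipotent local monodromy and Higgs bundle $E$, a line bundle $\Lambda\equiv cL$ with $c>0$, and a non-zero map
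\[s:\Lambda^{-1}\longrightarrow E^0,\qquad\theta s=0.\]
It is \emph{extremal} if $E^p=0$ for all $p>0$.
\end{definition}

\begin{prop}\label{line}
Let $E$ be the Higgs bundle of a variation on a model. If $H^1(Y,C_D(E)\otimes L^{-1})\ne0$, then $L$ has a Hodge line. If $H^1(Y,E^p\otimes L^{-1})\neq0$ for the smallest $p$ with $E^p\ne0$, then $L$ has an extremal one.
\end{prop}

\begin{proof}
A non-zero homogeneous class gives a non-split extension of graded logarithmic Higgs bundles
\[0\longrightarrow E\longrightarrow\mathcal E\longrightarrow L\longrightarrow0.\]
In the second case $L$ sits in the smallest degree of $\mathcal E$. Note that $\mathrm{ch}_2(\mathcal E)=0$.

\emph{Step} 1. Fix an ample divisor $A$ and a rational $\varepsilon$ with $0<\varepsilon L\cdot A<1$, and put $H=L+\varepsilon A$. Refining the Harder--Narasimhan filtration, we get graded Higgs subsheaves $\mathcal E_1\subset\mathcal E_2\subset\cdots$ of $\mathcal E$ whose quotients $G_i$ are torsion-free and $H$-stable, with non-increasing slopes. As $\deg_H\mathcal E>0$, each $\mathcal E_i$ has positive $H$-degree.

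Theorem \ref{KH}(1) holds for nef classes by continuity. Considering $\mathcal E_i\cap E$ and the image of $\mathcal E_i$ in $L$, we find
\[c_1(\mathcal E_i)\cdot L\le0,\qquad c_1(\mathcal E_i)\cdot A\le L\cdot A.\]
The second inequality gives $c_1(\mathcal E_i)\cdot L>-\varepsilon L\cdot A>-1$. This number is an integer, so it is zero. Thus $c_1(G_i)\cdot L=0$ for all $i$. By the Hodge index theorem $c_1(G_i)^2\le0$, with equality only if $c_1(G_i)$ is numerically proportional to $L$. Theorem \ref{KH}(2) now gives
\[0=\sum_i\mathrm{ch}_2(G_i)\le\sum_i\frac{c_1(G_i)^2}{2\rk G_i}\le0,\]
so equality holds in each term.

In particular, $G=\mathcal E_1$ is a stable Higgs bundle, of rank $r$ say, with $\mathrm{ch}_2(G)=0$ and $c_1(G)\equiv r\lambda L$ for some $\lambda>0$. Having positive degree, it is not contained in $E$, so $G\to L$ is non-zero. If $\lambda\ge1$, stability forces this map to be an isomorphism, which splits the extension. Hence $\lambda<1$.

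\emph{Step} 2. Write $\det G=\oo_Y(B_1-B_2)$ with general very ample $B_i$, add them to $D$, and put $B=(B_1-B_2)/r$. The parabolic Higgs bundle $G^\vee(B)$ satisfies the hypotheses of Theorem \ref{KH}(3). Pull back the resulting variation by a Kawamata covering $f$ such that $f^*B$ is integral. Its Higgs bundle is then $f^*G^\vee(f^*B)$. The dual of $G\to L$ gives a Hodge line, after a shift of the grading, with
\[\Lambda=f^*L(-f^*B)\equiv(1-\lambda)L.\]
It is extremal if $L$ sits in the smallest degree of $\mathcal E$.
\end{proof}

Hodge lines pull back to higher models. In particular we may shrink $U$, or replace it by a finite \'etale cover. We may also project $s$ to an irreducible summand of $W$ in which it is non-zero. These operations preserve extremality. So from now on we assume:
\begin{itemize}
\item the monodromy of $W$ is irreducible, with connected Zariski closure $\GG$;
\item $s$ has no zeros on $U$, and so spans a line subbundle $\ell\subset W^0$.
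\end{itemize}

Choose a local frame of $\Lambda^{-1}$, and regard $s$ as a section. For a $(1,0)$-vector $v$, let $\beta_vs$ be the component of $\nabla^h_vs$ orthogonal to $\ell$. The curvature of $\nabla^h$ on $(v,\bar v)$ is $-[\theta_v,\theta_v^*]$, and $\theta s=0$. Thus $\omega=i\partial\bar\partial\log|s|^2$ satisfies, as in \cite{Zuo},
\begin{equation}\label{curv}
-i\omega(v,\bar v)=\frac{|\beta_vs|^2+|\theta_v^*s|^2}{|s|^2}\ge0.
\end{equation}
By the norm estimate, $\log|s|^2$ extends across $D$ as a plurisubharmonic function. So $\omega$ extends to a closed positive current $T\in2\pi c_1(\Lambda)$.

\begin{lemma}\label{current}
\textup{(1)} $T$ has no mass on curves, and $s$ does not vanish along any curve.

\textup{(2)} $\omega\not\equiv0$, and $\omega^2=0$.

\textup{(3)} A rational function $g$ with $dg\wedge\omega=0$ is constant.
\end{lemma}

\begin{proof}
Write $T=T'+[N]$, where $N$ is an effective $\RR$-divisor and $T'$ has no mass on curves. On a surface the class of such a $T'$ is nef \cite{Bou04}. From $L\cdot T=0$ we get $L\cdot N=0$, and then $N^2=\{T'\}^2\ge0$. So $N=0$ by \eqref{neg}. A curve along which $s$ vanishes would occur in $N$. This proves (1).

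Since $L\not\equiv0$, (1) gives $\omega\not\equiv0$. By \cite{Bou02}, a line bundle is big if it has a positive curvature current whose absolutely continuous part has positive Monge--Amp\`ere mass. As $\Lambda$ is not big, $\omega^2=0$.

For (3), suppose $g$ is not constant, and pass to a model on which it is a morphism to $\PP^1$. By (1) on that model,
\[\int_YT\wedge g^*\omega_{FS}=\int_U\omega\wedge g^*\omega_{FS}=0.\]
So a fiber of $g$ has $L$-degree zero, contradicting \eqref{neg}.
\end{proof}

\section{The foliation of a Hodge line}

Let $U^\circ\subset U$ be the set where $\omega\neq0$. Its complement is real analytic of measure zero. On $U^\circ$, the kernel of the closed form $\omega$ is a real analytic foliation by complex curves. We do not yet know that it is holomorphic. In a foliated chart there are real transverse coordinates $x_1,x_2$ with $\omega=dx_1\wedge dx_2$. We denote by $w$ a holomorphic coordinate on a plaque, and put $\theta_w=\theta(\partial_w)$.

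By a \emph{parallel field} in a flat bundle we mean a measurable family of subspaces over $U^\circ$ which, in each foliated chart, is a flat subbundle along almost every plaque. By \eqref{curv}, $\ell$ is parallel along every plaque. So is $\ell^\perp$, because it is also the orthogonal complement for the flat form $q$.

\subsection{The fixed part along the leaves}

\begin{lemma}\label{fixed}
Let $V$ be a polarized complex variation of Hodge structure on $U$. A parallel field $V'\subset V$ is invariant under $\theta_w$ and $\theta_w^*$ almost everywhere.
\end{lemma}

\begin{proof}
Let $P$ be the $h$-orthogonal projection onto $V'$, and let $\kappa=\operatorname{tr}(P\theta)$, a measurable $(1,0)$-form. On a plaque where $V'$ is flat, choose a flat generator $t$ of $\det V'$ in the corresponding exterior power of $V$. There $\kappa=k\,dw$ with $k=h(\theta_wt,t)/|t|^2$. Flatness means
\[\nabla^h_wt=-\theta_wt,\qquad\nabla^h_{\bar w}t=-\theta_w^*t.\]
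Since $\theta_w$ is holomorphic, we obtain
\[-\frac{\partial k}{\partial\bar w}=\frac{|\theta_wt|^2+|\theta_w^*t|^2}{|t|^2}-2|k|^2=\frac{|(\theta_wt)^\perp|^2+|(\theta_w^*t)^\perp|^2}{|t|^2},\]
where $\perp$ denotes the component orthogonal to $t$. So the leafwise differential $\mu$ of $i\kappa$ is non-negative and locally bounded. It vanishes exactly where $V'$ is invariant under $\theta_w$ and $\theta_w^*$.

Let $\omega_P=\omega_0+i\partial\bar\partial\rho$ be a complete K\"ahler form of Poincar\'e type on $U$, with $\omega_0$ K\"ahler on $Y$ and $\rho\to-\infty$ along $D$. For every $a$, the positive measure $T\wedge(\omega_0+i\partial\bar\partial\max(\rho,-a))$ has mass $\{T\}\cdot\{\omega_0\}$. Hence $\int_U\omega_P\wedge\omega<\infty$. Moreover $\kappa$ is bounded for $\omega_P$, because $\theta$ is. Stokes' theorem on the plaques, Fubini's theorem and a partition of unity give
\begin{equation}\label{stokes}
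\int\chi\,\mu\wedge\omega=-\int d\chi\wedge i\kappa\wedge\omega\le C\int|d\chi|_{\omega_P}\,\omega_P\wedge\omega
\end{equation}
for every smooth $\chi\ge0$ with compact support in $U^\circ$.

Now let $\chi$ have compact support in $U$. Put $g=\operatorname{tr}_{\omega_P}\omega$, and let $\psi$ be a smooth non-decreasing function equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Apply \eqref{stokes} to $\chi\cdot\psi(g/\delta)$. On the support of $\chi$, the function $g\,|d(\psi(g/\delta))|$ is bounded independently of $\delta$, and it tends pointwise to $0$ as $\delta\to0$. So the inequality in \eqref{stokes} holds for $\chi$ as well.

By completeness we can let $\chi$ increase to $1$ with $|d\chi|_{\omega_P}\to0$ uniformly. Thus $\mu=0$ almost everywhere.
\end{proof}

\subsection{Osculating spaces}

\begin{prop}\label{leaf}
The Higgs field of $W$ vanishes along the leaves: $\theta_w=0$.
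\end{prop}

\begin{proof}
Let $N=N^{1,0}\oplus N^{0,1}$ be the complexified normal bundle of the foliation. It is flat along the leaves, with $\partial_{x_1},\partial_{x_2}$ as a flat frame.

Let $W_i\subset W$ be spanned by the $\nabla$-derivatives of order at most $i$ of local sections of $\ell$. In a foliated chart with a flat trivialization of $W$, the line $\ell$ is spanned by a real analytic vector $\sigma(x_1,x_2)$, and $W_i$ by the $\partial^\alpha\sigma$ with $|\alpha|\le i$. So $W_i$ is a parallel field. Its rank is constant almost everywhere, by real analyticity on the connected manifold $U$. The symbol maps
\[b_i:\Sym^iN\otimes\ell\longrightarrow W_i/W_{i-1}\]
are surjective and flat along almost every plaque.

If $W_i=W_{i-1}$ almost everywhere, then $W_{i-1}$ is a flat subbundle on some small open set. By analytic continuation, the corresponding flat subbundle on the universal cover contains $\ell$ everywhere. Irreducibility then gives $W_{i-1}=W$.

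\emph{Step} 1. We show that $N^{1,0}$ and $N^{0,1}$ are parallel. View $b_1$ as a leafwise flat map
\[b:N\longrightarrow\Hom(\ell,\ell^\perp)\subset\End W.\]
It is given by $\beta$ on $N^{1,0}$, with values in Hodge degree $0$, and by $\theta^*$ on $N^{0,1}$, with values in degree $1$. If one of these components vanishes identically, then $\ker b$ is one of the two lines. That line and its conjugate are then parallel.

Otherwise $b$ is injective almost everywhere, and $B=b(N)=B^0\oplus B^1$ is a parallel field. By Lemma \ref{fixed} it is invariant under $\theta_w$ and $\theta_w^*$. It suffices to show that $\theta_w|_B=0$. For then $\theta_w^*|_B=0$ too, so $\nabla=\nabla^h$ on $B$ along the leaves, and this preserves $B^0$ and $B^1$.

At a point where $\theta_w|_B\ne0$, the operators $\theta_w$ and $\theta_w^*$ generate $\mathfrak{sl}(B)$, so they act irreducibly on every $\Sym^jB$. By Lemma \ref{fixed} for $(\End W)^{\otimes j}$, it is therefore enough to find a parallel field of non-zero proper subspaces in some $\Sym^jN$.

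Let $j$ be the first index for which $b_j$ is not generically injective. If $b_j$ is generically non-zero, its kernel gives such a field. If $b_j=0$, then $W_{j-1}=W$, and the $\partial^\alpha\sigma$ with $|\alpha|<j$ form a basis of $W$ almost everywhere. Their determinant is unchanged by area-preserving changes of the coordinates $x_1,x_2$. It is multiplied by $u^{\rk W}$ when $\sigma$ is multiplied by a function $u(x_1,x_2)$. Normalize $\sigma$ locally so that this determinant is constant. This determines $\sigma$ up to a constant factor. Hence
\[\gamma=\operatorname{Im}\frac{q(d\sigma,\sigma)}{q(\sigma,\sigma)}\]
is a well-defined real $1$-form on a set of full measure, locally depending only on $x_1,x_2$.

The quotient $q(d\sigma,\sigma)/q(\sigma,\sigma)$ is a connection form for the Chern connection of $\ell$. So $d\gamma$ is a non-zero constant multiple of $\omega$, and $\gamma\ne0$ almost everywhere. Thus $\ker\gamma\subset N$ is the required field.

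\emph{Step} 2. By Lemma \ref{fixed}, each $W_i$ is invariant under $\theta_w$ and $\theta_w^*$, hence under $\nabla^h$ along the leaves. So its $h$-orthogonal complement is also a parallel field, and we obtain a leafwise flat splitting $W\simeq\bigoplus W_i/W_{i-1}$. By Step 1, the subspaces
\[b_i\big((N^{1,0})^{a}\otimes(N^{0,1})^{i-a}\otimes\ell\big),\qquad0\le a\le i,\]
are then parallel fields of dimension at most one, and they span $W$. By Lemma \ref{fixed} again, each is invariant under $\theta_w$. Since $\theta_w$ is nilpotent, it kills them. So $\theta_w=0$ almost everywhere, and everywhere by continuity.
\end{proof}

\section{Reduction to rank two}

Flat bundles on $U$ are given their regular algebraic structure \cite{Del}. An algebraic flag of subbundles in a flat bundle defines a monodromy-equivariant holomorphic map from the universal cover $\widetilde U$ to a flag variety. We call it the developing map.

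\begin{lemma}\label{orbit}
Let $\Psi:\widetilde U\to\mathfrak F$ be the developing map of algebraic flags in finitely many flat bundles, so that $\mathfrak F$ is a product of flag varieties. Assume that:
\begin{itemize}
\item the Zariski closure $\GG$ of the joint monodromy group is connected and reductive, and its center acts trivially on $\mathfrak F$;
\item $\Psi$ has generic rank one, and every rational function on $U$ which is locally constant on its fibers is constant.
\end{itemize}
Then $\Psi(\widetilde U)$ lies in a $\GG$-invariant curve $\Sigma\simeq\PP^1$, and $\GG\to\operatorname{Aut}(\Sigma)$ is surjective.
\end{lemma}

\begin{proof}
Shrink $U$ so that $\Psi$ has constant rank. Its local images are then smooth curve germs. Flat tensors are algebraic, so the flat principal $\GG$-bundle $P\to U$ is algebraic. Let $J_k$ be the variety of $k$-jets of smooth unparametrized curves in $\mathfrak F$. Differentiating the flags with the connection gives an algebraic $\GG$-equivariant map $P\to J_k$. Let $Z_k$ be the closure of its image.

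An invariant rational function on $Z_k$ gives a rational function on $U$ which is locally constant on the fibers of $\Psi$. It is therefore constant. By Rosenlicht's theorem \cite{Ros}, $Z_k$ has an open orbit. So at a very general point $x\in\widetilde U$, for every $k$, the $k$-jets of the image curve at points near $\Psi(x)$ lie in one orbit.

Take coordinates $(t,y)$ centered at $\Psi(x)$ in which the curve is $y=0$. Differentiate the curve of $k$-jets at $t=0$. We find an element $\xi\in\mathfrak g=\operatorname{Lie}\GG$ whose vector field $a\,\partial_t+\sum b_\nu\,\partial_{y_\nu}$ satisfies
\[a(0,0)=1,\qquad b_\nu(t,0)=O(t^{k+1}).\]
These conditions define a decreasing sequence of non-empty affine subspaces of $\mathfrak g$. So some $\xi$ satisfies them for all $k$. It is tangent to the curve and non-zero at $\Psi(x)$.

Let $\mathfrak h=\{\eta\in\mathfrak g:\eta(\Psi)\wedge d\Psi=0\text{ on }\widetilde U\}$. It contains $\xi$ by the identity theorem. It is invariant under monodromy, and hence an ideal. Therefore some simple ideal contained in $\mathfrak h$ has a one-dimensional orbit $\Sigma$ through $\Psi(x)$. A curve homogeneous under a simple group is $\PP^1$, with the group acting through $\PGL_2$. Finally, $\Sigma$ is the Zariski closure of $\Psi(\widetilde U)$, so it is invariant under monodromy and under $\GG$.
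\end{proof}

\begin{prop}\label{ranktwo}
If $L$ has a Hodge line, it is uniformizing. If it has an extremal one, it is spherical.
\end{prop}

\begin{proof}
Refine the Hodge filtration of $W$ by the algebraic subbundle $F^1+\ell\subset F^0$, and let $\Psi$ be the developing map of this flag. By Proposition \ref{leaf}, and since $\ell$ is parallel, $\Psi$ is constant along the leaves. It is not constant, for otherwise $\theta=0$ and $\beta=0$, so that $\omega=0$. Thus Lemma \ref{orbit} applies, by Lemma \ref{current}(3) and the irreducibility of $W$.

Let $\mathbf K$ be the identity component of the kernel of $\GG\to\operatorname{Aut}(\Sigma)$. As $\GG$ is connected and irreducible, a fiber of $W$ is an isotypic $\mathbf K$-module. The group $\mathbf K$ preserves the flags in $\Sigma$, and these have a step $(F^1+\ell)/F^1$ of dimension one. So $\mathbf K$ acts by scalars. It follows that $\GG$ lies in the image of $\CC^*\times\SL_2$ acting on $\Sym^k\CC^2$, for some $k\ge1$. Finitely generated linear groups are residually finite, so after a finite \'etale cover of $U$ we can write
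\[W=\Sym^kV\otimes\chi.\]
Here $\chi$ has rank one, and $V$ has Zariski dense monodromy in $\SL_2$. After a further Kawamata covering, both have unipotent local monodromy.

The map $\Psi$ corresponds to a non-constant holomorphic family of lines $\varphi\subset V$. Each flag $\Psi(x)$ is fixed by the Borel subgroup fixing $\varphi(x)$. So it consists of some of the subspaces
\begin{equation}\label{osc}
\varphi^{k-a}\cdot\Sym^aV\otimes\chi,\qquad0\le a\le k.
\end{equation}

Taking determinants shows that $\chi$ is unitary. Hence the monodromy of $\Sym^kV$ preserves $q$, whereas the whole group $\SL_2(\CC)$ does not. The real Zariski closure of the monodromy of $V$ therefore has a real form of $\mathfrak{sl}_2$ as its Lie algebra. After another finite cover, $V$ has a flat non-degenerate Hermitian form $q_0$, and $q$ is a multiple of $\Sym^kq_0$.

If $q_0$ is definite, so is $q$. Then all Hodge degrees have the same parity, so $\theta=0$ and $W=W^0$. By \eqref{osc}, $\ell=\varphi^k\otimes\chi$. Put $\ell_0=\varphi$.

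Suppose that $q_0$ is indefinite. The line $\varphi^k\otimes\chi$ lies in the top Hodge bundle, so $\varphi$ is nowhere isotropic. Thus it makes $V$ a polarized variation with Hodge numbers $(1,1)$. The signs of $q$ on the successive quotients of \eqref{osc} alternate, so each Hodge bundle of $W$ is one of these quotients. Only the lowest one is killed by $\theta$, because $\varphi$ is not constant. Hence the Hodge line is not extremal, and $\ell=\ell_0^k\otimes\chi$ with $\ell_0=V/\varphi$.

In both cases $\ell_0$ extends to a saturated line subsheaf of the Higgs bundle of $V$, killed by $\theta$. The image of $s$ is also saturated, by Lemma \ref{current}(1). So $\ell_0^{-k}\equiv\Lambda$, as required.
\end{proof}

We now prove the converse implication.

\begin{prop}\label{converse}
If $L$ is uniformizing, it does not satisfy Saito vanishing. If it is spherical, then $H^1(X,S(M)\otimes L^m)\ne0$ for some $m>0$ and some pure $M$ with strict support $X$.
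\end{prop}

\begin{proof}
Use the notation of Definition \ref{unif}, and let $E$ be the Higgs bundle of $V$. Since $\ell$ is saturated and $c_2(E)=\ell^2=0$, it is a subbundle. So $E/\ell=\ell^{-1}$. Pulling back, we may assume that $U$ is affine and quasi-finite over $X$.

Differentiation in the direction $E\to\ell^{-1}$ gives exact sequences of Higgs bundles
\[0\longrightarrow\ell^k\longrightarrow\Sym^kE\longrightarrow\Sym^{k-1}E\otimes\ell^{-1}\longrightarrow0.\]
They do not split, by Theorem \ref{KH}(1), as the quotient has positive degree. Choose $k\ge1$ so that $m=(k+1)c$ is an integer. Then $\ell^{k+1}=L^{-m}\otimes P$, with $P$ numerically trivial and hence unitary flat. Thus
\[H^1\big(Y,C_D(\Sym^{k-1}E^\vee\otimes P)\otimes L^{-m}\big)\ne0.\]
After adding the complex conjugate variation, \eqref{log} and \eqref{dual} give the first statement.

In the spherical case $V$ extends to a unitary local system on $Y$. The sequence then fails to split as a sequence of vector bundles. By Serre duality, $H^1(Y,\omega_Y\otimes V'\otimes L^m)\ne0$ for a real unitary local system $V'$. By \cite{Sai91}, the higher direct images of $\omega_Y\otimes V'$ under $\pi$ vanish, and its direct image has the form $S(M)$.
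\end{proof}

\begin{prop}\label{pi1}
If $X$ is smooth and $L$ is uniformizing, there is a representation $\pi_1(X)\to\PGL_2(\CC)$ with Zariski dense image.
\end{prop}

\begin{proof}
We may assume that $U\to X$ is a finite \'etale Galois cover of an open subset $X_0$, and that the Galois group acts on $Y$. Let $\overline V$ be the Deligne extension of $V$. Let $F\subset\overline V$ be $\ell$ in the spherical case, and the non-trivial step of the Hodge filtration in the hyperbolic case. It is a line subbundle with $F\equiv-cL$ or $F\equiv cL$, respectively. Let $\varphi:\widetilde U\to\PP^1$ be its developing map.

Let $\tau$ be a deck transformation of $\widetilde U$ over $X_0$. The currents $T$ and $\tau^*T$ of Section 4 have the same class. Applying the proof of Lemma \ref{current}(2) to their sum gives $\omega\wedge\tau^*\omega=0$. So $(\varphi,\varphi\circ\tau)$ has rank one. After a finite cover, the joint monodromy has connected Zariski closure in $\SL_2\times\SL_2$. This group surjects onto both factors, so it is semisimple. By Lemma \ref{orbit}, the image lies in a homogeneous curve, which is the graph of a M\"obius transformation. We obtain a representation $\rho$ of $\pi_1(X_0)$ with $\varphi\circ\tau=\rho(\tau)\circ\varphi$, and its image is Zariski dense.

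It remains to show that $\rho$ kills a small loop around each curve $C\subset X\setminus X_0$. Let $C'\subset D$ be a curve dominating $C$, so that $L\cdot C'>0$.

Suppose that the residue $R$ of $\overline V$ along $C'$ is non-zero. Then we are in the hyperbolic case, and $R$ has rank one at every point of $C'$. So $\ker R\simeq\overline V|_{C'}/\ker R$ has degree zero. Either $F|_{C'}=\ker R$, or $R$ induces a non-zero map $F|_{C'}\to F^{-1}|_{C'}$. Both contradict $F\cdot C'>0$. Therefore $\varphi$ is single-valued and holomorphic near a general point of $C'$.

Moreover $\varphi$ is not constant along $C'$. Otherwise $F|_{C'}$ would inherit a logarithmic connection with zero residues, and have degree zero. Now the loop around $C$ acts near a general point of $C'$ by an automorphism fixing $C'$ pointwise. Its image under $\rho$ thus fixes an open subset of $\PP^1$, and is the identity.
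\end{proof}

\section{Vanishing in the general case}

Let $L$ be strictly nef on a projective variety $X$, and let $M$ be pure with strict support $Z$ of dimension $e\ge1$. For a sufficiently small smooth affine open subset $j:U\hookrightarrow Z$, there is a generically finite $\pi:Y\to Z$, with $Y$ smooth and projective, such that:
\begin{itemize}
\item $\pi$ is finite \'etale over $U$, and $D=Y\setminus\pi^{-1}(U)$ has simple normal crossings;
\item $M|_U$ pulls back to a variation with unipotent local monodromy.
\end{itemize}
If $L|_Z$ is big, Kodaira's lemma lets us also arrange the hypothesis of Proposition \ref{big}. Let $E$ be the Higgs bundle of the variation. As $j_*j^*M$ is a direct summand of its direct image, \eqref{loc} and \eqref{log} give an exact sequence
\begin{equation}\label{red}
\HH^{i-1}(M',L^{-1})\longrightarrow\HH^i(M,L^{-1})\longrightarrow H^{i+e}(Y,C_D(E)\otimes L^{-1}).
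\end{equation}

By Theorem \ref{KH}(1), $H^0(Y,C_D(E)\otimes L^{-1})=0$. Modules with finite support have $\HH^i=0$ for $i\ne0$. Using the weight filtration and induction, we conclude that for any mixed $M$ and any $e\ge1$,
\begin{equation}\label{bottom}
\dim\operatorname{Supp}M\le e\quad\Longrightarrow\quad\HH^i(M,L^{-1})=0\ \text{ for }i\le-e.
\end{equation}

Let $A$ be a general very ample divisor on $X$, and put $H=\pi^*A$. Consider the exact sequence
\[0\longrightarrow C_{D+H}(E)(-H)\longrightarrow C_D(E)\longrightarrow C_{D\cap H}(E|_H)\longrightarrow0.\]
Apply Theorem \ref{KS} for the ample bundle $L(A)$ to the first term, using \eqref{dual} and \eqref{log}. We get injections
\begin{equation}\label{lef}
H^a(Y,C_D(E)\otimes L^{-1})\hookrightarrow H^a(H,C_{D\cap H}(E|_H)\otimes L^{-1}),\qquad a<e.
\end{equation}
By \eqref{log}, the target is $\HH^{a-e+1}(M'',L^{-1})$ for a mixed Hodge module $M''$ on $Z\cap A$.

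\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Theorem \ref{main} is the case $\dim X=d=2$ of Theorem \ref{general}. We show by induction on $e=\dim\operatorname{Supp}M$ that
\[\HH^i(M,L^{-1})=0\quad\text{for }\ i<-\max\big(\min(e,d)-2,\,0\big).\]
By \eqref{dual} this gives the vanishing statement. The case $e=0$ is clear. We may assume that $M$ is pure with strict support $Z$. By induction, only the last term of \eqref{red} needs to be considered.
\begin{itemize}
\item If $Z$ is not null, that term vanishes for $i<0$ by Proposition \ref{big}. This includes the case $e=1$.
\item If $Z$ is a null surface, it vanishes for $i<0$ by Theorem \ref{KH}(1) and Propositions \ref{line} and \ref{ranktwo}.
\item If $Z$ is null and $3\le e\le d$, we need $H^a(Y,C_D(E)\otimes L^{-1})=0$ for $a<2$. This follows from \eqref{lef} and the inductive hypothesis for $M''$.
\end{itemize}

Conversely, suppose that $L\cdot C\le0$ for a curve $C$ with normalization $\nu:\widetilde C\to X$. Choose $P\in\operatorname{Pic}^0(\widetilde C)$ such that $P\otimes\nu^*L^{-1}$ has a section. Then the real Hodge module $M=\nu_*(P\oplus\overline P)[1]$ has $\HH^{-1}(M,L^{-1})\ne0$. So Saito vanishing implies strict nefness. It also passes to subvarieties, and therefore excludes uniformizing surfaces by Proposition \ref{converse}.
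\end{proof}

\begin{proof}[Proof of Corollary \ref{sc}]
For $n=2$, combine Theorem \ref{main} and Proposition \ref{pi1}. For $n>2$ we must show that $\HH^i(M,L^{-1})=0$ for $i\le1-n$. By \eqref{bottom} we may assume that $M$ has strict support $X$. Then \eqref{red} and \eqref{lef} reduce the claim to the same statement on a general very ample divisor $A$, and $\pi_1(A)=\pi_1(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowest}]
One direction is Proposition \ref{converse}. For the other, we may assume that $L^2=0$ and $m=1$. The case $i=2$ is contained in \eqref{bottom}.

The group $H^1(X,S(M)\otimes L)$ is dual to the summand of $\HH^{-1}(\mathbb DM,L^{-1})$ with the largest index $k$. The sequence \eqref{red} for $\mathbb DM$ is graded, and its first term vanishes for $i=-1$ by \eqref{bottom}. In the index in question, $C_D(E)$ consists of the single term $E^p$, with $p$ minimal. So if $H^1(X,S(M)\otimes L)\ne0$, then $H^1(Y,E^p\otimes L^{-1})\ne0$. Propositions \ref{line} and \ref{ranktwo} now show that $L$ is spherical.
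\end{proof}

\begin{remark}
Both alternatives occur for big line bundles on threefolds. Let $L_0$ be strictly nef with $L_0^2=0$ on a smooth surface $X_0$, and let $A$ be ample. On $p:\PP(\oo\oplus A)\to X_0$, the bundle $\oo(1)\otimes p^*L_0$ is big and strictly nef. Its only null subvariety is the section on which $\oo(1)$ is trivial. By Theorem \ref{general}, it satisfies Saito vanishing when $(X_0,L_0)$ is Nagata's example, and does not when it is Mumford's.
\end{remark}

\begin{thebibliography}{BCFN}

\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[Bou02]{Bou02} S. Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem[Bou04]{Bou04} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 45--76.

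\bibitem[Del]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Gar]{Gar} L. Garnett, \emph{Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal. \textbf{51} (1983), 285--311.

\bibitem[Har]{Har} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[Moc]{Moc} T. Mochizuki, \emph{Kobayashi--Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque \textbf{309} (2006).

\bibitem[Nag]{Nag} M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem[Pop]{Pop} M. Popa, \emph{Kodaira--Saito vanishing and applications}, Enseign. Math. \textbf{62} (2016), 49--89.

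\bibitem[PRT]{PRT} J. V. Pereira, E. Rousseau and F. Touzet, \emph{Numerically non-special varieties}, Compos. Math. \textbf{158} (2022).

\bibitem[Rei]{Reid} M. Reid, \emph{Bogomolov's theorem $c_1^2\le4c_2$}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), 623--642.

\bibitem[Ros]{Ros} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Sai88]{Sai88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai91]{Sai91} M. Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 509--517.

\bibitem[Sch]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

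\bibitem[Sim88]{Sim88} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem[Sim90]{Sim90} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem[Suh]{Suh} J. Suh, \emph{Vanishing theorems for mixed Hodge modules and applications}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[Tou]{Tou} F. Touzet, \emph{Uniformisation de l'espace des feuilles de certains feuilletages de codimension un}, Bull. Braz. Math. Soc. \textbf{44} (2013), 351--391.

\bibitem[Wu]{Wu} L. Wu, \emph{Vanishing and injectivity theorems for Hodge modules}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\end{thebibliography}

\end{document}
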